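\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{defin}[thm]{{\sc Definition}}
\numberwithin{equation}{section}

\begin{document}

\title[Absolute continuity and transience over non-abelian groups]
{Absolute continuity and transience for periodic unitary transition operators over non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum walks with constant coin matrices on coverings of a finite graph are considered. The covering group may be any countable group in which a central element of infinite order occurs as a step. Under a condition on the other steps, which is automatic for nilpotent groups that are not virtually cyclic, it is proved that almost every choice of coins gives purely absolutely continuous spectrum and a square integrable density of states. The mean square of the density is bounded by a constant that depends only on the finite graph. In particular, such walks are transient and never localized. Self-adjoint operators are also treated. Every periodic self-adjoint operator over a finitely generated infinite nilpotent group becomes purely absolutely continuous when a hopping term along the center is added, except for a set of coupling constants of Hausdorff dimension less than one. The proofs do not analyze the fiber operators, which may all be singular.
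\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

A discrete-time quantum walk is obtained by applying the powers of a unitary operator to an initial state and reading the squared amplitudes as probabilities. Eigenvalues of the operator trap the walker, while absolutely continuous spectrum lets it escape. For operators of finite range commuting with $\mb{Z}^{d}$, Tate \cite{T} proved that there are finitely many eigenvalues and that the rest of the spectrum is absolutely continuous; see \cite{HN} for Laplacians. The proof reduces the problem to an analytic family of finite matrices.

This reduction already fails for the discrete Heisenberg group. The fibers of its adjacency operator are Harper operators \cite{BVZ}, almost all of which have spectrum of measure zero \cite{La}. Our purpose is to show that absolute continuity is nevertheless typical over all nilpotent groups, and over many other groups, as soon as the walker can step along the center.

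To fix the setting, let $\Gamma$ be a countable group. A {\it periodic operator} over $\Gamma$ is a matrix $A\in M_{m}(\mb{C}\Gamma)$ acting on $\ell^{2}(\Gamma,\mb{C}^{m})$ by left convolution. Equivalently, it is an operator of finite range commuting with right translations. The unitary ones are the {\it periodic unitary transition operators}. We write
\[
\tau(A)=\sum_{j=1}^{m}\langle A(\delta_{1}\otimes e_{j}),\delta_{1}\otimes e_{j}\rangle .
\]
For unitary or self-adjoint $A$, the {\it density of states} $\mu_{A}$ is the measure defined by $\int f\,d\mu_{A}=\tau(f(A))$. The translates of the vectors $\delta_{1}\otimes e_{j}$ form a basis, so $A$ has purely absolutely continuous spectrum if and only if $\mu_{A}$ is absolutely continuous. The transition probabilities of a unitary $U$ with initial state $u$ are $p_{n}(u;x)=\|(U^{n}u)(x)\|^{2}$.

\begin{defin}
We say that localization occurs for $U$ if $\limsup_{n}p_{n}(u;x)>0$ for some $u$ and $x$. We call $U$ transient if $\sup_{x}\sum_{n\geq0}p_{n}(u;x)<\infty$ for every finitely supported $u$.
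\end{defin}

Let $X_{0}$ be a finite connected directed graph with $m$ arcs, loops and multiple arcs being allowed. Assume that each vertex $v$ has $m_{v}$ incoming and $m_{v}$ outgoing arcs. A choice of {\it voltages} $g(e)\in\Gamma$ defines a covering graph, in which an arc $e$ from $v$ to $v'$ lifts to the arcs from $(v,\gamma)$ to $(v',g(e)\gamma)$. Undirected graphs are included by taking both orientations of each edge, and Cayley graphs are the case of one vertex. A {\it closed trail} is a closed directed path $e_{1},\ldots,e_{k}$ without repeated arcs. Its voltage is $g(e_{k})\cdots g(e_{1})$.

\begin{defin}
A coin at $v$ is a unitary matrix $C_{v}$ with rows indexed by the outgoing arcs and columns by the incoming arcs at $v$. A family $C=(C_{v})$ in $\ccal=\prod_{v}U(m_{v})$ is regarded as one unitary $m\times m$ matrix. The walk with coins $C$ is
\[
U_{C}=GC,\qquad G=\diag(g(e))\in M_{m}(\mb{C}\Gamma).
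\]
\end{defin}

We give $\ccal$ its Haar probability measure $dC$. Throughout the paper, $z$ is a central element of $\Gamma$ of infinite order. We impose two conditions.
\begin{enumerate}
\item[(i)] Each vertex of $X_{0}$ has a distinguished loop with voltage $z$.
\item[(ii)] The set of the other arcs is non-empty, and it can be partitioned into closed trails whose voltages have infinite order in $\Gamma/\langle z\rangle$.
\end{enumerate}
Our main result is the following.

\begin{thm}\label{main}
Assume {\rm (i)} and {\rm (ii)}. For almost every $C\in\ccal$, the operator $U_{C}$ has purely absolutely continuous spectrum, and its density of states has a density $\rho_{C}\in L^{2}(S^{1})$. Moreover,
\[
\int_{\ccal}\|\rho_{C}\|_{L^{2}(S^{1})}^{2}\,dC\leq K,
\]
where $K$ depends only on $X_{0}$, and not on $\Gamma$ or the voltages.
\end{thm}

\begin{cor}\label{cor1}
Under {\rm (i)} and {\rm (ii)}, for almost every $C$ the walk $U_{C}$ is transient and localization does not occur.
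\end{cor}

\noindent For nilpotent groups the second condition can be omitted.

\begin{cor}\label{cor2}
Let $\Gamma$ be nilpotent and not virtually cyclic. If the covering graph is connected and {\rm (i)} holds, then the conclusions of Theorem $\ref{main}$ and Corollary $\ref{cor1}$ hold.
\end{cor}

Every finitely generated infinite nilpotent group has a central element of infinite order. Corollary \ref{cor2} applies, for instance, to the unitriangular groups over $\mb{Z}$ of size at least three, generated by the elementary matrices. Theorem \ref{main} needs no amenability or approximation property. It applies equally to the braid groups on at least three strands, generated by the Artin generators and the full twist.

There is a counterpart for self-adjoint operators. Over nilpotent groups it needs only one generic parameter.

\begin{thm}\label{selfadj}
\begin{enumerate}
\item Let $S\subset\Gamma$ be a finite set containing $z$ and an element of infinite order in $\Gamma/\langle z\rangle$. For almost every $(p_{g})\in\mb{R}^{S}$, the operator $\sum_{g\in S}p_{g}(g+g^{-1})$ has purely absolutely continuous spectrum.
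\item Let $\Gamma$ be finitely generated and nilpotent. There is $\delta=\delta(\Gamma,z)>0$ with the following property. For every self-adjoint $H\in M_{m}(\mb{C}\Gamma)$, and all $s\in\mb{R}$ outside a set of Hausdorff dimension at most $1/(1+\delta)$, the operator
\[
H_{s}=H+s(z+z^{-1})
\]
has purely absolutely continuous spectrum. Its density of states belongs to $L^{p}(\mb{R})$ for $1\leq p<1+\delta$, and $\tau(e^{iTH_{s}})=O(|T|^{-\delta})$.
\end{enumerate}
\end{thm}

Some remarks on these statements are in order. Thom conjectured that group ring elements of torsion-free groups have no singular continuous spectrum (\cite{Th}; see \cite{Gr}). The recent account in \cite{Bo} lists virtually abelian and virtually free groups as the well understood cases; see also \cite{ABS}. For groups that map onto $\mb{Z}$, and suitable generators, it is known that there are no eigenvalues and that the density of states is log-H\"older continuous \cite{GP,Bo}. The commutator method of \cite{MT} gives absolute continuity under commutation hypotheses. It uses homomorphisms to $\mb{R}$, which vanish on the center of the Heisenberg group. A Floquet--Bloch theory for nilpotent groups is developed in \cite{Kat}. We know of no earlier theorem giving absolute continuity for typical operators over all nilpotent groups.

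The hypotheses cannot simply be dropped. On an undirected graph, the coins that reverse every arc give $U_{C}^{2}=1$, so exceptional coins exist. The two-state walk on $\mb{Z}$ violates (ii), and its typical density of states is not square integrable. On the lamplighter group, which has trivial center, an open set of weights gives singular spectrum \cite{MM,Gr}. Proposition \ref{example} shows that the exceptional set in Theorem \ref{selfadj} (2) can be non-empty. We do not prove that singular continuous spectrum is absent for {\it every} periodic operator over a nilpotent group, and our method needs the central step.

The proof of Theorem \ref{main} gains one derivative of the integrated density of states in two halves. The first half comes from subharmonicity, as in Craig--Simon \cite{CS} and Herman \cite{He}, and says that the fiber measures have finite logarithmic energy. The second comes from the average over the coins, which acts like a Radon transform. This step is modeled on Kaufman's proof \cite{Ka} of Marstrand's projection theorem, and it uses characteristic functions of unitary matrices in the manner of \cite{Ne}. For exceptional sets in projection theorems see \cite{PS}. Such theorems were applied to the density of states of the square Fibonacci Hamiltonian in \cite{DGS}.

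The paper is arranged as follows. Section \ref{COR} contains the proofs of the corollaries and an example. The logarithmic energy is treated in Section \ref{ENERGY}, and the average over the coins in Section \ref{AVERAGE}. The two theorems are proved in Section \ref{ABSC}.

\section{Proofs of corollaries and an example}\label{COR}

\begin{proof}[Proof of Corollary $\ref{cor1}$]
Suppose that $U_{C}$ has a density of states $\rho_{C}\in L^{2}$, taken with respect to normalized Lebesgue measure. Then $p_{n}(u;x)\to0$ for all $u$ and $x$, by the Riemann--Lebesgue lemma. The spectral density of each basis vector $\delta_{x}\otimes e_{j}$ is at most $\rho_{C}$. By the Cauchy--Schwarz inequality, the same bound holds for the modulus of the mixed spectral density of two basis vectors. Parseval's identity gives
\[
\sum_{n}p_{n}(\delta_{y}\otimes e_{j};x)\leq m\|\rho_{C}\|_{L^{2}}^{2}\qquad(x,y\in\Gamma),
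\]
and transience follows.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor2}$]
We verify (ii). Since the covering graph is connected, $\Gamma$ is finitely generated. Thus $\Gamma/\langle z\rangle$ is an infinite finitely generated nilpotent group, and its elements of finite order form a finite normal subgroup. Let $N\neq\Gamma$ be the preimage of this subgroup. Call a closed trail good if its voltage is not in $N$.

The graph $X_{0}$ is strongly connected, because it is connected and its in- and out-degrees agree. If no simple directed cycle were good, every closed directed path would have voltage in $N$. The voltages would then be a coboundary modulo $N$, and the covering graph would be disconnected. So there is a good simple cycle, and it is not a distinguished loop.

Remove this cycle and the distinguished loops. The in- and out-degrees still agree, so the remaining arcs split into closed trails. If some of them are not good, then by connectedness one of those shares a vertex with a good trail. Their concatenation at that vertex is good. Repeating this operation gives (ii).
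\end{proof}

The following example is an averaged form of the well-known zero Landau level of the honeycomb lattice.

\begin{prop}\label{example}
Let $\Gamma$ be the discrete Heisenberg group with standard generators $x,y$. Put $A=1+x+y$ and $H=A^{*}A$. For each $\kappa>0$ we have $\mu_{H}([0,\varepsilon])\geq\varepsilon^{\kappa}$ for all small $\varepsilon$. In particular, $\mu_{H}$ has no density in $L^{p}$ for any $p>1$.
\end{prop}

\begin{proof}
Let $\Gamma$ act on $\ell^{2}(\mb{Z})$ by $xf(n)=f(n+1)$ and $yf(n)=e^{i(\alpha+n\theta)}f(n)$. Averaging the state given by $\delta_{0}$ over $\alpha$ and $\theta$ gives $\tau$. Hence $\mu_{H}=\int\mu_{\theta}\,d\theta/2\pi$, where $\mu_{\theta}$ is the usual density of states of the resulting ergodic operator on $\mb{Z}$.

Let $\theta=h^{2}>0$ be small, $\omega=e^{-2\pi i/3}$ and $e^{i\alpha_{0}}=\bar{\omega}$. Put $\xi=(\alpha+n\theta-\alpha_{0})/h$. For $f(n)=\omega^{n}u(\xi)$ we have
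\[
\omega^{-n}Af(n)=u(\xi)+\omega u(\xi+h)+\bar{\omega}e^{ih\xi}u(\xi)
=h(\omega u'+i\bar{\omega}\xi u)+\cdots .
\]
On functions $u=P(\xi)e^{-i\omega\xi^{2}/2}$ with polynomial $P$, which decay like Gaussians, the leading operator acts by $P\mapsto\omega P'$. This map is onto and annihilates the constants. So $Af=0$ can be solved to every order in $h$, starting from $P=1$.

Truncate the series and cut $u$ off to $|\xi|\leq1/h$. For any $k$ and all small $\theta$, this gives $f\neq0$ with $\|Af\|^{2}\leq\theta^{k}\|f\|^{2}$. The functions belonging to different $\alpha_{0}$ have well separated supports, and there is one for every $2\pi/\theta$ sites. By the min-max principle, $\mu_{\theta}([0,\theta^{k}])\geq\theta/2\pi$. Therefore $\mu_{H}([0,t^{k}])\geq t^{2}/8\pi^{2}$ for small $t$.
\end{proof}

\section{Simple properties of the logarithmic energy}\label{ENERGY}

Let $\widetilde{\Gamma}=(\Gamma\times\Gamma)/\langle(z,z^{-1})\rangle$. For $A\in M_{d}(\mb{C}\Gamma)$, regard $A_{1}=A\otimes1$ and $A_{2}=1\otimes A$ as commuting elements of $M_{d^{2}}(\mb{C}\widetilde{\Gamma})$. The identity of $\widetilde{\Gamma}$ is represented exactly by the pairs $(z^{-l},z^{l})$. Hence
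\begin{equation}\label{double}
\tau(A_{1}A_{2}^{*})=\sum_{l\in\mb{Z}}|\tau(z^{l}A)|^{2},
\end{equation}
and this remains true for matrices over $\ell^{1}(\Gamma)$. We set
\[
\Lambda(A)=\tau(\log|A_{1}-A_{2}|)\in[-\infty,\infty),
\]
and call $-\Lambda(A)$ the logarithmic energy of $A$.

\begin{lem}\label{psh}
The function $\Lambda$ is plurisubharmonic, or identically $-\infty$, on every finite dimensional subspace of $M_{d}(\mb{C}\Gamma)$.
\end{lem}

\begin{proof}
This is Brown's subharmonicity of the Fuglede--Kadison determinant \cite{Br}. If $B$ depends holomorphically on $\zeta$, then for $\varepsilon>0$,
\[
\partial_{\zeta}\partial_{\bar{\zeta}}\,\tau\log(B^{*}B+\varepsilon)
=\varepsilon\,\tau\bigl((B^{*}B+\varepsilon)^{-1}(B')^{*}(BB^{*}+\varepsilon)^{-1}B'\bigr)\geq0 .
\]
Take $B=A_{1}-A_{2}$ and let $\varepsilon$ decrease to zero.
\end{proof}

\begin{lem}\label{fourier}
\begin{enumerate}
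\item If $V\in M_{d}(\mb{C}\Gamma)$ is unitary, then
\[
\sum_{n\geq1}\frac{1}{n}\sum_{l\in\mb{Z}}|\tau(z^{l}V^{n})|^{2}\leq-\Lambda(V).
\]
If the left-hand side vanishes, then $\Lambda(V)=0$.
\item If $H$ is self-adjoint and $\Lambda(H)>-\infty$, then
\[
\int_{1}^{\infty}\sum_{l\in\mb{Z}}|\tau(z^{l}e^{iTH})|^{2}\,\frac{dT}{T}<\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $W=V_{1}V_{2}^{*}$, so that $\Lambda(V)=\tau\log|1-W|$. By \eqref{double}, the inner sum in (1) is $\tau(W^{n})$. For $0<r<1$ and $|\lambda|=1$ we have $|1-r\lambda|^{2}\geq r|1-\lambda|^{2}$. Thus
\[
\sum_{n\geq1}\frac{r^{n}}{n}\tau(W^{n})=-\tau\log|1-rW|\leq-\Lambda(V)-\frac{d^{2}}{2}\log r .
\]
Letting $r\to1$ proves the inequality. If all $\tau(W^{n})$ with $n\geq1$ vanish, then $\mu_{W}$ is a multiple of Lebesgue measure, and $\Lambda(V)=0$.

For (2), let $\eta=\mu_{H_{1}-H_{2}}$. By \eqref{double}, the sum over $l$ is $\int\cos(Tt)\,d\eta(t)$. The integrals $\int_{1}^{L}\cos(Tt)\,dT/T$ are bounded, uniformly in $L$, by a constant times $1+\log^{+}(1/|t|)$. This function is $\eta$-integrable by assumption.
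\end{proof}

Now assume (i) and (ii), and delete the distinguished loops. Put $d_{v}=m_{v}-1\geq1$ and $\ccal'=\prod_{v}U(d_{v})$. Let $G'$ be the diagonal matrix of the remaining voltages. The walks on the reduced graph are the operators $G'X$ with $X\in\ccal'$. From here to the end of the proof of Theorem \ref{main}, the letter $K$ denotes constants depending only on $X_{0}$.

\begin{prop}\label{energy}
We have
\[
\int_{\ccal'}\sum_{n\geq1}\frac{1}{n}\sum_{l\in\mb{Z}}|\tau(z^{l}(G'X)^{n})|^{2}\,dX\leq K .
\]
\end{prop}

\begin{proof}
Let $M=(\sum_{v}d_{v})^{2}\log2$, and put $\phi(X)=\Lambda(G'X)$ on $\prod_{v}M_{d_{v}}(\mb{C})$. Then $\phi\leq M$ on $\ccal'$.

Let $P\in\ccal'$ be the permutation matrix that sends each arc to its successor in the trails of (ii). For $n\geq1$, every non-zero diagonal entry of $(G'P)^{n}$ is conjugate to a positive power of the voltage of a trail. It is therefore not a power of $z$. Lemma \ref{fourier} gives $\phi(P)=0$, and so $\phi(P/2)=-M$.

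Consider $\Psi(Y)=P(\frac12+Y)(1+\frac12Y)^{-1}$, which restricts to a diffeomorphism of $\ccal'$. Apply the sub-mean value inequality to $\zeta\mapsto\phi(\Psi(\zeta Y))$ on the closed unit disc, and integrate over $Y\in\ccal'$. This gives
\[
\int_{\ccal'}\bigl(M-\phi(\Psi(Y))\bigr)\,dY\leq2M .
\]
The integrand is non-negative. The image of $dY$ under $\Psi$ has a continuous positive density, whose minimum does not depend on $P$. Hence $-\int\phi\,dX\leq K$, and Lemma \ref{fourier} (1) completes the proof.
\end{proof}

\section{Averages over the coin matrices}\label{AVERAGE}

At each vertex, list the distinguished loop first and write
\[
C_{v}=\begin{pmatrix}a_{v}&b_{v}\\ c_{v}&D_{v}\end{pmatrix},\qquad
\Theta_{C_{v}}(w)=D_{v}+\frac{w\,c_{v}b_{v}}{1-wa_{v}}\quad(|w|<1).
\]
Let $\Theta_{C}(w)=(\Theta_{C_{v}}(w))_{v}$. For a holomorphic polynomial $F$ on $\prod_{v}M_{d_{v}}(\mb{C})$, define functions $R_{l}F$ on $\ccal$ by
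\[
F(\Theta_{C}(w))=\sum_{l\geq0}(R_{l}F)(C)\,w^{l}.
\]
Multiplying the first row of every $C_{v}$ by $e^{it}$ preserves $dC$ and multiplies $R_{l}F$ by $e^{ilt}$. Therefore the ranges of the operators $R_{l}$ are mutually orthogonal in $L^{2}(\ccal)$.

\begin{lem}\label{elim}
Put $F_{n,l}(X)=\frac{1}{n}\tau(z^{l}(G'X)^{n})$. For $N\geq1$,
\[
\frac{1}{N}\tau(U_{C}^{N})=\sum_{n\geq1,\ l\geq0,\ n+l=N}(R_{l}F_{n,l})(C).
\]
\end{lem}

\begin{proof}
Write $a,b,c,D$ for the blocks of $C$ formed from $a_{v},b_{v},c_{v},D_{v}$. Then
\[
1-tU_{C}=\begin{pmatrix}1-tza&-tzb\\ -tG'c&1-tG'D\end{pmatrix}.
\]
The Schur complement of the upper left block is $1-tG'\Theta_{C}(tz)$. Since $\tau$ is a trace, $\tau\circ\log$ is additive on products of formal power series in $t$ with constant term $1$. It vanishes on the unipotent block triangular factors. It also vanishes on $1-tza$, because $z$ has infinite order. Hence
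\[
\sum_{N\geq1}\frac{t^{N}}{N}\tau(U_{C}^{N})=\sum_{n\geq1}\frac{t^{n}}{n}\tau\bigl((G'\Theta_{C}(tz))^{n}\bigr).
\]
As $z$ is central, we may expand $(G'\Theta_{C}(w))^{n}$ in a scalar variable $w$ and then substitute $w=tz$. Comparing coefficients gives the formula.
\end{proof}

The next estimate provides the gain of half a derivative.

\begin{prop}\label{smoothing}
If $F$ is homogeneous of degree $n\geq1$, then for every $l\geq0$,
\[
\|R_{l}F\|_{L^{2}(\ccal)}^{2}\leq K\frac{n}{(n+l)^{2}}\,\|F\|_{L^{2}(\ccal')}^{2}.
\]
\end{prop}

We prepare two lemmas. For $a$ in the unit disc $\mb{D}$, write
\[
B_{a}(w)=\frac{w-\bar{a}}{1-aw},\qquad B_{a}(w)^{k}=\sum_{l\geq0}c_{k,l}(a)w^{l}.
\]
Then $\sum_{l}|c_{k,l}(a)|^{2}=1$, and
\begin{equation}\label{rot}
c_{k,l}(e^{it}a)=e^{i(l-k)t}c_{k,l}(a).
\end{equation}
The upper left entry of a Haar distributed matrix in $U(d+1)$ has density $\frac{d}{\pi}(1-|a|^{2})^{d-1}$ with respect to the area measure $dA$. We define probability distributions $q_{k}$ on the non-negative integers by
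\[
q_{k}(l)=\frac{d}{\pi}\int_{\mb{D}}|c_{k,l}(a)|^{2}(1-|a|^{2})^{d-1}\,dA(a).
\]
Note that $q_{0}$ is the unit mass at $0$.

\begin{lem}\label{blaschke}
For $k\geq1$, with $K$ depending only on $d$, we have
\[
q_{k}(l)\leq K\frac{(l+1)^{d-1}}{k^{d}}\quad(l<k),\qquad
q_{k}(l)\leq K\frac{k}{l^{2}}\quad(l\geq k).
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{exact}
\int_{\mb{D}}|c_{k,l}(a)|^{2}\,\frac{dA(a)}{\pi(1-|a|^{2})}=\frac{k}{l(k+l)}\qquad(k,l\geq1).
\end{equation}
Let $h_{a}(w)=B_{a}(w)\overline{B_{a}(1)}$. By \eqref{rot}, the mean of $h_{a}(w)^{k}$ over $\arg a$ is $\sum_{l}|c_{k,l}(a)|^{2}w^{l}$.

The maps $h_{a}$ are exactly the automorphisms of $\mb{D}$ fixing $1$. In the coordinate $y=(1+w)/(1-w)$ they take the form $y\mapsto\alpha y+i\beta$, with $\alpha>0$ and $\beta\in\mb{R}$. The zero $\bar{a}$ of $h_{a}$ has coordinate $(1-i\beta)/\alpha$. It follows that
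\[
1-|a|^{2}=\frac{4\alpha}{(1+\alpha)^{2}+\beta^{2}},\qquad
\frac{dA(a)}{\pi(1-|a|^{2})}=\frac{d\alpha\,d\beta}{\pi((1+\alpha)^{2}+\beta^{2})}.
\]
For fixed $0<w<1$, the difference $h_{a}(w)^{k}-h_{a}(0)^{k}$ is $O(1-|a|^{2})$, so it is integrable for this measure. By the Poisson formula in the right half-plane, integration in $\beta$ replaces $i\beta$ by $1+\alpha$ and produces a factor $(1+\alpha)^{-1}$. The integral of the difference is therefore
\[
\int_{0}^{\infty}\left[\Bigl(\frac{\alpha}{1+\alpha-w}\Bigr)^{k}-\Bigl(\frac{\alpha}{1+\alpha}\Bigr)^{k}\right]\frac{d\alpha}{1+\alpha}.
\]
Its coefficient of $w^{l}$ is
\[
\binom{k+l-1}{l}\int_{0}^{\infty}\frac{\alpha^{k}\,d\alpha}{(1+\alpha)^{k+l+1}}=\frac{k}{l(k+l)}.
\]
This proves \eqref{exact}, and with it the bound for $l\geq k$.

Let $l<k$ and put $t=1-|a|^{2}$. If $l\geq1$, then by \eqref{exact} the region $t\leq9l/k$ contributes at most $d(9l/k)^{d}/l$ to $q_{k}(l)$. If $l=0$, this region is empty. On $|w|=1/2$ we have $1-|B_{a}(w)|^{2}\geq t/3$. So for $t>9l/k$, Cauchy's estimate gives
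\[
|c_{k,l}(a)|^{2}\leq4^{l}e^{-kt/3}\leq e^{-kt/6}.
\]
The remaining region thus contributes at most $d\int_{0}^{\infty}t^{d-1}e^{-kt/6}dt\leq Kk^{-d}$.
\end{proof}

Let $\sigma$ be an irreducible polynomial representation of $U(d)$ of degree $n$. Write
\[
\sigma(\diag(\zeta,1,\ldots,1))=\sum_{k=0}^{n}\zeta^{k}P_{k},
\]
where the $P_{k}$ are mutually orthogonal projections. We define the probability distributions
\[
p_{\sigma}(k)=\frac{\operatorname{rank}P_{k}}{\dim\sigma},\qquad
\gamma_{\sigma}(l)=\sum_{k=0}^{n}p_{\sigma}(k)q_{k}(l).
\]

\begin{lem}\label{weights}
If $n\geq1$, then $\gamma_{\sigma}(l)\leq Kn/(n+l)^{2}$, with $K$ depending only on $d$.
\end{lem}

\begin{proof}
For $l\geq n$ this follows from Lemma \ref{blaschke}. So does the case $d=1$, where $\gamma_{\sigma}=q_{n}$. Suppose that $d\geq2$ and $l<n$. We claim that for all integers $L\geq0$,
\begin{equation}\label{ball}
\sum_{k\leq L}p_{\sigma}(k)\leq2(d-1)^{2}\,\frac{L+1}{n}.
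\end{equation}
A weight $(k_{1},\ldots,k_{d})$ of $\sigma$ has non-negative entries with sum $n$. Hence $k_{1}+k_{j}\geq n/(d-1)$ for some $j\geq2$. Fix $j$, and restrict $\sigma$ to the copy of $U(2)$ in the coordinates $1,j$. On an irreducible summand, $s=k_{1}+k_{j}$ is constant, and $k_{1}$ takes each integer value in an interval $[i,s-i]$ once, where $i\geq0$. The proportion of these values that are at most $L$ does not exceed $2(L+1)/(s+1)$. Summing over the summands with $s\geq n/(d-1)$, and then over $j$, proves \eqref{ball}.

Since $d\geq2$, Lemma \ref{blaschke} gives $q_{k}(l)\leq K(l+1)/(k+l+1)^{2}$ for all $k\geq0$. Divide the range of $k$ dyadically and use \eqref{ball}. We obtain
\[
\gamma_{\sigma}(l)\leq K\sum_{j\geq0}\frac{2^{j}(l+1)}{n}\cdot\frac{1}{4^{j}(l+1)}\leq\frac{K}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition $\ref{smoothing}$]
The double cosets of $1\oplus U(d)$ in $U(d+1)$ are determined by the upper left entry $a$. A Haar distributed matrix in $U(d+1)$ can therefore be written as
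\[
(1\oplus Y)\left[\begin{pmatrix}a&\sqrt{1-|a|^{2}}\\ \sqrt{1-|a|^{2}}&-\bar{a}\end{pmatrix}\oplus1_{d-1}\right](1\oplus Y'),
\]
where $a,Y,Y'$ are independent and $Y,Y'$ are Haar distributed in $U(d)$. For this matrix,
\[
\Theta(w)=Y\diag(B_{a}(w),1,\ldots,1)Y'.
\]
We use this representation independently at each vertex.

The polynomial $F$ is an orthogonal sum of functions $F_{\sigma}(X)=\tr(M_{\sigma}\sigma(X))$. Here $\sigma=\bigotimes_{v}\sigma_{v}$ runs over irreducible polynomial representations of $\ccal'$ whose degrees $n_{v}$ add up to $n$. We have
\[
R_{l}F_{\sigma}=\tr\bigl(M_{\sigma}\sigma(Y)T\sigma(Y')\bigr),\qquad
T=\sum_{\sum l_{v}=l}\ \bigotimes_{v}\Bigl(\sum_{k}c_{k,l_{v}}(a_{v})P_{v,k}\Bigr).
\]
Integrate over $Y$ and $Y'$ using Schur's orthogonality relations. Terms with different $\sigma$ are orthogonal, and the mean of $|R_{l}F_{\sigma}|^{2}$ is $\|F_{\sigma}\|^{2}\tr(T^{*}T)/\dim\sigma$. Next integrate over the $a_{v}$. By \eqref{rot}, the cross terms between different families $(l_{v})$ vanish. Thus
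\[
\|R_{l}F\|^{2}=\sum_{\sigma}\gamma_{\sigma}(l)\|F_{\sigma}\|^{2},
\]
where $\gamma_{\sigma}$ is the convolution of the distributions $\gamma_{\sigma_{v}}$.

Let $r$ be the number of vertices. Some $n_{v}$ is at least $n/r$, so Lemma \ref{weights} gives $\gamma_{\sigma}(l)\leq K/n$. If $\sum l_{v}=l\geq1$, then some $l_{v}$ is at least $l/r$. Hence also
\[
\gamma_{\sigma}(l)\leq\sum_{v}\sup_{l'\geq l/r}\gamma_{\sigma_{v}}(l')\leq Kn/l^{2},
\]
where vertices with $n_{v}=0$ contribute nothing. The two bounds together prove the proposition.
\end{proof}

\section{Absolute continuity of the spectrum}\label{ABSC}

\begin{proof}[Proof of Theorem $\ref{main}$]
We use Lemma \ref{elim}, the orthogonality of the ranges of the $R_{l}$, and Propositions \ref{smoothing} and \ref{energy}, in this order:
\begin{align*}
\sum_{N\geq1}\int_{\ccal}|\tau(U_{C}^{N})|^{2}\,dC
&=\sum_{n\geq1}\sum_{l\geq0}(n+l)^{2}\|R_{l}F_{n,l}\|^{2}\\
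&\leq K\sum_{n\geq1}\sum_{l\geq0}n\|F_{n,l}\|^{2}\\
&=K\int_{\ccal'}\sum_{n\geq1}\frac{1}{n}\sum_{l\geq0}|\tau(z^{l}(G'X)^{n})|^{2}\,dX\leq K .
\end{align*}
The numbers $\tau(U_{C}^{N})$ are the Fourier coefficients of $\mu_{U_{C}}$. They are thus square summable for almost every $C$. For such $C$ the measure has a density with
\[
\|\rho_{C}\|_{L^{2}}^{2}=m^{2}+2\sum_{N\geq1}|\tau(U_{C}^{N})|^{2}.
\]
This proves both assertions.
\end{proof}

We turn to self-adjoint operators, and now allow $K$ to depend on the operator. Since $z$ commutes with $H$, the two have a joint spectral measure with respect to $\tau$. Write $e^{i\theta}$ for the spectral variable of $z$. Its distribution is uniform, so the joint measure has the form $d\mu_{\theta}(E)\,d\theta/2\pi$, where each $\mu_{\theta}$ has mass $m$. The measure $\mu_{H_{s}}$ is its image under
\[
\pi_{s}(\theta,E)=E+2s\cos\theta .
\]
We write $\wh{\nu}(T)=\int e^{iTE}d\nu(E)$.

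\begin{lem}\label{projection}
Let $(\nu_{\theta})$ be a measurable family of signed measures of uniformly bounded variation, and let $\kappa>0$. Denote by $\nu^{s,\kappa}$ the image under $\pi_{s}$ of the restriction of $d\nu_{\theta}\,d\theta/2\pi$ to $\{|\sin\theta|\geq\kappa\}$. Then
\[
\int_{\mb{R}}|\wh{\nu^{s,\kappa}}(T)|^{2}\,ds\leq\frac{K}{\kappa|T|}\int_{0}^{2\pi}|\wh{\nu}_{\theta}(T)|^{2}\,d\theta .
\]
\end{lem}

\begin{proof}
We have
\[
\wh{\nu^{s,\kappa}}(T)=\int_{|\sin\theta|\geq\kappa}e^{2isT\cos\theta}\,\wh{\nu}_{\theta}(T)\,\frac{d\theta}{2\pi}.
\]
On each of the two intervals of integration, take $2T\cos\theta$ as the variable and apply Plancherel's theorem in $s$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{selfadj}$, {\rm (1)}]
Let $H(p)=\sum_{g\in S\setminus\{z\}}p_{g}(g+g^{-1})$. If $g_{0}\in S$ has infinite order modulo $\langle z\rangle$, then its two copies in $\widetilde{\Gamma}$ generate $\mb{Z}^{2}$. Therefore
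\[
\Lambda(g_{0}+g_{0}^{-1})=\iint\log|2\cos t-2\cos t'|\,\frac{dt\,dt'}{4\pi^{2}}=0 .
\]
By Lemma \ref{psh}, the set where $\Lambda(H(p))=-\infty$ is pluripolar in $\mb{C}^{S\setminus\{z\}}$. It therefore meets the real subspace in a Lebesgue null set.

Fix a real $p$ outside this set and let $H=H(p)$. The numbers $\tau(z^{l}e^{iTH})$ are the Fourier coefficients of $\theta\mapsto\wh{\mu}_{\theta}(T)$. By Lemmas \ref{fourier} (2) and \ref{projection},
\[
\int_{\mb{R}}\int_{|T|\geq1}|\wh{\mu^{s,\kappa}}(T)|^{2}\,dT\,ds<\infty\qquad(\kappa>0).
\]
For almost every $s$, all the measures $\mu^{s,1/j}$ with $j\geq1$ are thus absolutely continuous. They increase to $\mu_{H_{s}}$. Taking $p_{z}=s$ and using Fubini's theorem completes the proof.
\end{proof}

An arbitrary $H$ may have infinite logarithmic energy. Over nilpotent groups we use instead an approximation of the measures $\mu_{\theta}$ by algebraic families.

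\begin{lem}\label{finite}
Let $\Gamma$ be finitely generated and nilpotent. There is $b=b(\Gamma,z)\geq1$ such that, for every self-adjoint $H\in M_{m}(\mb{C}\Gamma)$ and all large $R$, there are measures $\mu_{\theta}^{R}$ with the following properties.
\begin{enumerate}
\item For almost every $\theta$, the distribution functions of $\mu_{\theta}$ and $\mu_{\theta}^{R}$ differ by at most $R^{-1/2}$.
\item The measure $\mu_{\theta}^{R}$ is a finite sum $\sum_{j}w_{j}\delta_{\lambda_{j}(\theta)}$ with constants $w_{j}\geq0$ and $\sum w_{j}=m$. Each $\lambda_{j}$ is real analytic on $[0,2\pi]$ and satisfies a non-trivial polynomial equation in $(e^{i\theta},\lambda_{j})$ of degree at most $R^{b}$.
\end{enumerate}
All these measures are supported in a compact interval independent of $R$.
\end{lem}

\begin{proof}
Give $\Gamma/\langle z\rangle$ the right-invariant word metric coming from a finite generating set of $\Gamma$. Let $r_{0}\geq1$ bound the word lengths in the support of $H$. By polynomial growth, some ball of radius $R'\leq R$ satisfies
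\[
|B_{R'+r_{0}}|\leq(1+KR^{-1}\log R)|B_{R'}|.
\]
We use a standard random partition. Attach independent uniform labels to the points of $\Gamma/\langle z\rangle$. Put two points in the same class if the balls of radius $R'$ around them have the same point of smallest label. The law of the partition is invariant, and the classes have diameter at most $2R$. Two points whose balls are $B$ and $B'$ are separated with probability $|B\triangle B'|/|B\cup B'|$. So a given point is within distance $r_{0}$ of another class with probability at most $KR^{-1}\log R$.

Lift the partition to $\Gamma$, and let $H^{R}$ be obtained from $H$ by deleting the matrix entries between different classes. Its norm is bounded independently of $R$. Both operators belong to the von Neumann algebra of covariant random operators, which has the finite trace $\mb{E}\tau$ and contains $z$ in its center. Define $\mu_{\theta}^{R}$ from the joint spectral measure of $z$ and $H^{R}$.

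We have $H-H^{R}=Q(H-H^{R})Q$, where $Q$ is the projection onto the points within distance $r_{0}$ of another class. Hence the ranges of $1_{(-\infty,E]}(H)$, $1_{(E,\infty)}(H^{R})$ and $1-Q$ have trivial intersection. The same holds with $H$ and $H^{R}$ exchanged. Multiply by a spectral projection $Z$ of $z$ and take traces. This gives
\[
\bigl|\mb{E}\tau\bigl(Z1_{(-\infty,E]}(H)\bigr)-\mb{E}\tau\bigl(Z1_{(-\infty,E]}(H^{R})\bigr)\bigr|\leq\mb{E}\tau(ZQ).
\]
Since $\mb{E}\tau(z^{l}Q)=0$ for $l\neq0$, the right-hand side is $\tau(Z)\,\mb{E}\tau(Q)/m$. As $\mb{E}\tau(Q)\leq KR^{-1}\log R$, we obtain (1).

Let $F$ be the class of the identity, and lift its points to elements of $\Gamma$ of length at most $2R$. On the preimage of $F$, the operator $H^{R}$ is then a Hermitian matrix $H_{F}(z)$ of size $m|F|$ whose entries are Laurent polynomials in $z$. Only powers of $z$ of word length at most $4R+r_{0}$ occur. Cyclic subgroups of a finitely generated nilpotent group are at most polynomially distorted. So both the size of $H_{F}$ and the degrees of its entries are bounded by a fixed power of $R$.

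By invariance of the partition, we may average the diagonal entries over $F$. Thus $\mu_{\theta}^{R}$ is the expectation of $|F|^{-1}$ times the eigenvalue counting measure of $H_{F}(e^{i\theta})$. There are finitely many possible $F$, and the eigenvalues can be chosen analytic in $\theta$ by Rellich's theorem. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{selfadj}$, {\rm (2)}]
Choose Schwartz functions $\varphi$ and $\psi$ such that $\wh{\varphi}$ has compact support, $\wh{\psi}$ is supported in $\{1\leq|T|\leq4\}$, and
\[
\wh{\varphi}(T)+\sum_{j\geq0}\wh{\psi}(2^{-j}T)=1 .
\]
Put $\psi_{r}(E)=r^{-1}\psi(E/r)$ and $\omega_{r}(s)=\|\psi_{r}*\mu_{H_{s}}\|_{L^{1}}$. Fix a bounded interval $J$. We shall show that for small $r$,
\begin{equation}\label{besov}
\int_{J}\omega_{r}(s)\,ds\leq Kr^{2\delta},
\end{equation}
where $\delta>0$ depends only on $b$. We write $\mu_{\theta}=\mu_{\theta}^{R}+\nu_{\theta}$ and estimate the two contributions separately.

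By Lemma \ref{finite} (1), we have $\|\psi_{r}*\nu_{\theta}\|_{L^{\infty}}\leq KR^{-1/2}/r$. Also $\|\psi_{r}*\nu_{\theta}\|_{L^{1}}\leq K$. Hence $\|\psi_{r}*\nu_{\theta}\|_{L^{2}}^{2}\leq KR^{-1/2}/r$. Since $|T|\geq1/r$ on the support of $\wh{\psi}_{r}$, Lemma \ref{projection} gives
\[
\int_{\mb{R}}\|\psi_{r}*\nu^{s,\kappa}\|_{L^{2}}^{2}\,ds\leq K\kappa^{-1}R^{-1/2}.
\]
For $s\in J$ these measures are supported in a fixed compact set, so the $L^{1}$ norm is at most $K$ times the $L^{2}$ norm, plus $Kr$. The part where $|\sin\theta|<\kappa$ has total variation at most $K\kappa$. Taking $\kappa=R^{-1/6}$, we find that $\nu$ contributes at most $K(R^{-1/6}+r)$ to \eqref{besov}.

Next let $\lambda$ be one of the functions in Lemma \ref{finite} (2), and put $f_{s}(\theta)=\lambda(\theta)+2s\cos\theta$. The points $(e^{i\theta},f_{s}(\theta))$ lie on an irreducible algebraic curve of degree $O(R^{b})$. On this curve $f_{s}''$ is a rational function of degree $O(R^{b})$. By B\'ezout's theorem, $f_{s}''$ vanishes identically or has $O(R^{2b})$ zeros. Therefore the set $\{|f_{s}'|\geq r^{1/2}\}$ consists of $O(R^{2b})$ intervals on each of which $f_{s}'$ is monotone and of constant sign.

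The image under $f_{s}$ of Lebesgue measure on one such interval has a density of total variation at most $2r^{-1/2}$. Since $\int\psi=0$, its convolution with $\psi_{r}$ has $L^{1}$ norm at most $Kr^{1/2}$. For the remaining set we have
\[
\int_{J}\bigl|\{\theta:|f_{s}'(\theta)|<r^{1/2}\}\bigr|\,ds
\leq\int_{0}^{2\pi}\min\Bigl(|J|,\frac{r^{1/2}}{|\sin\theta|}\Bigr)d\theta\leq Kr^{1/4}.
\]
So $\mu^{R}$ contributes at most $K(R^{2b}r^{1/2}+r^{1/4})$. The choice $R=r^{-1/(8b)}$ proves \eqref{besov} with $\delta=1/(96b)$.

The function $\omega_{r}$ is Lipschitz with constant $K/r$. Hence $\omega_{r}>r^{\delta}/2$ on a neighborhood of radius $r^{1+\delta}/2K$ of the set $E_{r}=\{s\in J:\omega_{r}(s)>r^{\delta}\}$. By \eqref{besov} for a slightly larger interval, this neighborhood has measure $O(r^{\delta})$. Thus $E_{r}$ is covered by $O(r^{-1})$ intervals of length $r^{1+\delta}$. It follows that $\limsup_{j}E_{2^{-j}}$ has Hausdorff dimension at most $1/(1+\delta)$.

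For every other $s\in J$ and all $r=2^{-j}$, we have
\[
\|\psi_{r}*\mu_{H_{s}}\|_{L^{1}}=O(r^{\delta}),\qquad\|\psi_{r}*\mu_{H_{s}}\|_{L^{\infty}}=O(r^{-1}).
\]
By interpolation, the series
\[
\mu_{H_{s}}=\varphi*\mu_{H_{s}}+\sum_{j\geq0}\psi_{2^{-j}}*\mu_{H_{s}}
\]
converges in $L^{p}$ for $1\leq p<1+\delta$. Taking Fourier transforms term by term gives $\wh{\mu}_{H_{s}}(T)=O(|T|^{-\delta})$. Since $\mb{R}$ is a countable union of intervals $J$, the proof is complete.
\end{proof}

\end{document}
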